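\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[noend]{algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\newcommand{\iocp}{\mathsf{iocp}}
\newcommand{\ocp}{\mathsf{ocp}}
\newcommand{\mwis}{\mathsf{mwis}}
\newcommand{\lp}{\mathsf{lp}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\hit}{\mathsf{hit}}
\newcommand{\reach}{\mathsf{reach}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\capa}{\mathsf{cap}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Independent Set on Graphs with Few Anticomplete Odd Cycles\\ in Quasi-Polynomial Time}
\author{Claude}
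\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that finds a maximum independent set in any $n$-vertex graph $G$. If $G$ has induced odd cycle packing number at most $k$, that is, no induced subgraph of $G$ is a disjoint union of $k+1$ odd cycles, then the running time is $n^{O(k \log^2 k \log^2 n)}$. So {\sc Independent Set} on these graphs is not {\sf NP}-complete for any $k$, unless ${\sf NP} \subseteq {\sf QP}$. This question was left open by earlier work, which gave approximation schemes [Bonamy et al., JACM'21; Dvo\v{r}\'ak and Pek\'arek, JGT'23] and, for $k=1$, an exact algorithm with running time $2^{\tilde O(n^{2/3})}$ [Bonnet et al., SoCG'18].

The method has two further consequences. First, if {\sc Independent Set} is solvable in quasi-polynomial time on $H$-free graphs, then the same holds on graphs that only exclude the disjoint union of $H$ with $k$ odd cycles. Second, on graphs with at most $k$ vertex-disjoint odd cycles the problem has a randomized $n^{O(k \log^2 k)}$ time algorithm. The known polynomial time algorithm for this class [Fiorini et al., FOCS'21] inherits its exponent from the structure theory of graph minors. All of our results extend to polynomially bounded vertex weights.
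\end{abstract}

\section{Introduction}\label{sec:intro}
A set of pairwise non-adjacent vertices of a graph is called an {\em independent set}, and the {\sc Independent Set} problem asks for a largest one. The problem is {\sf NP}-hard~\cite{Karp72}, but on graphs without odd cycles it reduces to a minimum cut computation. A long line of work has asked how many odd cycles can be allowed before this tractability is lost.

One way to count them is the {\em odd cycle packing number} $\ocp(G)$, the largest number of vertex-disjoint odd cycles in $G$. This parameter also governs the subdeterminants of the standard integer program for the problem. Artmann et al.~\cite{AWZ17} gave a polynomial time algorithm for $\ocp(G) \leq 1$. Conforti et al.~\cite{CFHJW20} handled bounded $\ocp$ in graphs of bounded genus. Finally, Fiorini et al.~\cite{FJWY21} used the structure theory of graph minors to obtain a polynomial time algorithm for every fixed value of $\ocp(G)$.

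This paper is about a much weaker restriction. Two cycles are {\em anticomplete} if they are disjoint and no edge joins them. The {\em induced odd cycle packing number} $\iocp(G)$ is the largest number of pairwise anticomplete odd cycles in $G$. The graphs with $\iocp(G) \leq 1$ already include all graphs with $\ocp(G) \leq 1$, all $2K_2$-free graphs, and the complements of all disk graphs and three-dimensional unit ball graphs~\cite{BGKRS18,Bonamy21}. The parameter was introduced because of these geometric examples, but in general the graphs have no geometric representation, and their VC-dimension is unbounded.

For $\iocp(G) \leq 1$, Bonnet et al.~\cite{BGKRS18} gave a quasi-polynomial time approximation scheme and an exact algorithm with running time $2^{\tilde O(n^{2/3})}$. (They state these results for disk graphs, and it is noted in~\cite{DP23} that only the bound on $\iocp$ is used.) Bonamy et al.~\cite{Bonamy21} obtained an efficient approximation scheme for graphs with bounded $\iocp$, bounded VC-dimension and linear independence number. Dvo\v{r}\'ak and Pek\'arek~\cite{DP23} removed the assumption on the VC-dimension, and gave a quasi-polynomial time approximation scheme that assumes only bounded $\iocp$.

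Exact quasi-polynomial time algorithms are known when one excludes many anticomplete cycles of {\em arbitrary} parity~\cite{Bonamy24}, or many anticomplete minor models of a planar graph~\cite{CRT26}. These algorithms reduce to graphs of logarithmic treewidth. That route is not available for a class that contains every bipartite graph.

None of these results excludes that {\sc Independent Set} is {\sf NP}-complete on graphs of bounded $\iocp$. Approximation schemes are weak evidence here: graphs that exclude a planar induced minor admit a quasi-polynomial time approximation scheme~\cite{BC26b}, and yet the problem can be {\sf NP}-hard on them~\cite{BC26a}. Our main result is an exact algorithm. Throughout, $n$ denotes the number of vertices.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a graph $G$ and weights $w : V(G) \rightarrow \{1, \ldots, W\}$, finds a maximum weight independent set of $G$. For every $k \geq 2$, if $\iocp(G) \leq k$ then its running time is $n^{O(k \log^2 k \cdot \log n \cdot \log (nW))}$.
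\end{theorem}

For fixed $k$ and polynomially bounded weights the running time is $n^{O(\log^2 n)}$. Hence the problem is not {\sf NP}-complete unless ${\sf NP} \subseteq {\sf QP}$, and this remains true when $k$ is polylogarithmic in $n$. The algorithm does not need to know $k$. Since $\iocp(G) \leq n/3$ for every graph, the factor $k$ in the exponent cannot be improved to $k^{1-\epsilon}$ under the Exponential Time Hypothesis~\cite{IPZ01}.

Our second result combines odd cycles with an arbitrary forbidden induced subgraph $H$. Say that $G$ is {\em $(H,k)$-bounded} if no induced subgraph of $G$ is the disjoint union of $H$ and $k+1$ odd cycles. All $H$-free graphs are $(H,k)$-bounded, and so are all graphs with $\iocp(G) \leq k$. Let $O_H$ be an oracle that returns a maximum weight independent set of an $H$-free graph.

\begin{theorem}\label{thm:oracle}
There is a deterministic algorithm that, given graphs $H$ and $G$, weights $w : V(G) \rightarrow \{1, \ldots, W\}$ and access to $O_H$, finds a maximum weight independent set of $G$. If $G$ is $(H,k)$-bounded then it uses $n^{O((|V(H)|+k) \log^3 n \cdot \log (nW))}$ operations and oracle calls, all on induced subgraphs of $G$.
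\end{theorem}

Together with the algorithm of Gartland et al.~\cite{GLMPPR24} for graphs without long claws, this determines for every $H$ and $k$ whether {\sc Independent Set} on $(H,k)$-bounded graphs is {\sf NP}-complete or solvable in quasi-polynomial time (Corollary~\ref{cor:dichotomy}). Our third result returns to vertex-disjoint odd cycles.

\begin{theorem}\label{thm:ocp}
There is a randomized algorithm that, given $k \geq 2$, a graph $G$ with $\ocp(G) \leq k$ and weights $w : V(G) \rightarrow \{1, \ldots, W\}$, runs in time $(nW)^{O(k \log^2 k)}$ and finds a maximum weight independent set of $G$ with probability at least $1/2$.
\end{theorem}

The algorithm of Fiorini et al.~\cite{FJWY21} is deterministic and accepts weights written in binary, so Theorem~\ref{thm:ocp} does not subsume it. The gain is an exponent that is almost linear in $k$, with a proof that uses no graph minor theory.

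\paragraph{Methods.}
Our approach resembles the branching strategy of Gartland and Lokshtanov~\cite{GL20} for $P_k$-free graphs and for disconnected forbidden induced subgraphs. Their algorithms maintain a packing of auxiliary objects, namely separators or neighborhoods of small induced subgraphs, whose only purpose is to steer the branching. A vertex is branched on when its neighborhood covers a large part of some level of the packing. If for too long there is no such vertex, then the packing is so spread out that it exhibits the forbidden subgraph. The levels shrink geometrically, so there are only $O(\log n)$ of them. Each time a vertex is taken into the solution, a polynomially bounded measure loses a $1/\log^{O(1)} n$ fraction of its value.

We steer the branching with a packing of odd cycles. Odd cycles can be long, and this causes three difficulties.

The first is to find a measure, since there are too many odd cycles to count. We use the distance between the value of the linear programming relaxation and the weight of the solution we seek, as is done for {\sc Vertex Cover} above LP~\cite{LNRRS14}. Our packing is a dual solution of the relaxation with odd cycle constraints. Deleting vertices that hit a part of the packing lowers the measure by half of the weight of that part. A rounding argument gives an independent set $J$ whose distance from the relaxation is at most $O(\log k)$ times the weight of the packing. So either $J$ is good enough, or hitting a fraction of the packing removes a comparable fraction of the measure.

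The second difficulty is that no single vertex needs to see much of the packing, although a $1/k$ fraction of all pairs of cycles touch. We therefore branch on {\em blocks}. These are subpaths of the packed cycles whose vertices outside $J$ together see a $1/\log^{O(1)} n$ fraction of the packing. Let $I$ be an optimal solution. If $I$ differs from $J$ on every vertex of some block, then we guess that block. Its vertices outside $J$ belong to $I$, so their neighbors can be deleted.

The third difficulty is the remaining branch, in which we only know that $I$ agrees with $J$ {\em somewhere} on each block. This does not name any vertex to delete. The main new ingredient, Lemma~\ref{lem:levels}, shows that {\em in this case we can compute a large subfamily of blocks on which $I$ agrees with $J$ everywhere}. We use maximum flows to define a nested sequence of levels, each consisting of almost all blocks of the previous one. The optimality of $I$ forces the weight of the blocks on which $I$ and $J$ disagree to halve from one level to the next. After $O(\log n)$ levels there are none left. We then delete the vertices outside $J$ from the remaining blocks, which hits a large part of the packing.

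\section{Preliminaries}\label{sec:prelim}
Graphs are finite, simple and undirected, and logarithms are to base $2$. We write $N(v)$ for the set of neighbors of a vertex $v$. For $S \subseteq V(G)$ we let $\Gamma(S) = \bigcup_{v \in S} N(v)$, which may intersect $S$, and $N[S] = S \cup \Gamma(S)$. The subgraph induced by $S$ is $G[S]$, and $G - S = G[V(G) \setminus S]$. Paths and cycles need not be induced, a path may consist of a single vertex, and we use the same symbol for a path or cycle and its vertex set. The vertex set of an odd cycle contains an induced odd cycle, so it does not matter whether the cycles in the definition of $\iocp$ are required to be induced. The symmetric difference of $I$ and $J$ is $I \triangle J$. For a function $w$ on the elements of a set $S$ we write $w(S) = \sum_{v \in S} w(v)$.

Vertex weights are positive integers, and induced subgraphs inherit them. The maximum weight of an independent set of $G$ is $\mwis(G)$. We let
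$$\lp(G) = \max\Big\{\sum_v w(v) x_v ~:~ x \in [0,1]^{V(G)},~ x_u + x_v \leq 1 \mbox{ for all } uv \in E(G)\Big\},$$
so that $\mwis(G) \leq \lp(G)$. We call $G$ {\em reduced} if $\lp(G) = w(V(G))/2$. For an independent set $J$ we define $\gap(J) = w(V(G))/2 - w(J)$. An edge is {\em $J$-slack} if it has no end in $J$.

Polynomial time means polynomial in the bit length of the input. We use the following consequence of the ellipsoid method~\cite[Sections 6.4 and 6.5]{GLS88}. Suppose that a linear program in $n$ variables has a finite optimum, and that its constraints have polynomial bit length and can be separated in polynomial time. Then in polynomial time one can find an optimal solution, and an optimal dual solution with at most $n$ non-zero entries. We also use that a shortest odd cycle under non-negative edge lengths can be found in polynomial time, by computing shortest paths in the bipartite double cover.

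\section{Quasi-Polynomial Time Algorithm for Few Anticomplete Odd Cycles}\label{sec:main}
This section proves Theorem~\ref{thm:main}. We start from the theorem of Nemhauser and Trotter.

\begin{lemma}[\cite{NT75}]\label{lem:nt}
Given $G$ and $w$, one can find in polynomial time disjoint sets $V_1, V_{1/2} \subseteq V(G)$ such that $V_1$ is independent and has no neighbor in $V_{1/2}$, the graph $G' = G[V_{1/2}]$ is reduced, and
$$\mwis(G) = w(V_1) + \mwis(G'), \qquad \lp(G) = w(V_1) + \lp(G').$$
\end{lemma}

The following object will steer the branching.

\begin{definition}\label{def:packing}
A {\em packing} in $(G,w)$ consists of a family $\cF$ of odd cycles of $G$, a rational weight $y_C > 0$ for each $C \in \cF$, and a rational $a_e \geq 0$ for each edge $e$, such that
$$\sum_{e \ni v} a_e + \sum_{C \in \cF :\, v \in C} y_C = w(v) \qquad \mbox{for every } v \in V(G).$$
Its {\em value} is $m = \sum_{C \in \cF} y_C$. For $Z \subseteq V(G)$, $\hit(Z)$ is the total weight of the cycles of $\cF$ that intersect $Z$. The {\em cost} of an edge $e$ is $c(e) = a_e + \frac12 \sum_{C \in \cF :\, e \in E(C)} y_C$.
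\end{definition}

A cycle through $v$ uses exactly two edges at $v$, and therefore
\begin{equation}\label{eq:cost}
\sum_{e \ni v} c(e) = w(v) \qquad \mbox{for every } v \in V(G).
\end{equation}
This lets us evaluate an independent set by its slack edges, a viewpoint that is also central in~\cite{CFHJW20,FJWY21}.

\begin{observation}\label{obs:gap}
For every packing and every independent set $J$, the total cost of the $J$-slack edges is $\gap(J)$. Moreover, $\gap(J) \geq m/2$.
\end{observation}

\begin{proof}
By~(\ref{eq:cost}) all edges together cost $w(V(G))/2$, and the edges with an end in $J$ cost $w(J)$. Every $C \in \cF$ is odd, so it has a $J$-slack edge, and it contributes $y_C/2$ to the cost of that edge.
\end{proof}

\begin{observation}\label{obs:drop}
For every packing and every $Z \subseteq V(G)$ we have $\lp(G - Z) \leq w(V(G))/2 - \hit(Z)/2$.
\end{observation}

\begin{proof}
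Take an optimal $x$ for $G - Z$ and set it to $0$ on $Z$. Then $x_u + x_v \leq 1$ on every edge of $G$. So the sum of $x$ over a cycle $C \in \cF$ is at most $|C|/2$. If $C$ contains a vertex $z \in Z$ then the sum is at most $(|C|-1)/2$, because $C - z$ has a perfect matching. Hence
$$\sum_v w(v) x_v \leq \sum_e a_e + \sum_{C \in \cF} y_C \frac{|C|}{2} - \frac{\hit(Z)}{2} = \frac{w(V(G))}{2} - \frac{\hit(Z)}{2}. \qedhere$$
\end{proof}

Next we show that a reduced graph has a packing and an independent set for which the inequality of Observation~\ref{obs:gap} is tight up to a factor of order
$$A_k = 160 \lceil \log (2k+2) \rceil.$$
The proof peels off shortest odd cycles, as in~\cite{Bonamy21,DP23}, and then applies region growing~\cite{GVY96}.

\begin{lemma}\label{lem:round}
Let $c$ be non-negative rational edge costs and let $x \in \mathbb{Q}^{V(G)}$. Put $\ell(uv) = 1 - x_u - x_v$ and $\Lambda = \sum_e c(e)\ell(e)$. Suppose that $\ell \geq 0$ and that every odd cycle has $\ell$-length at least $1$. Then one can find in polynomial time an independent set $J$ such that the $J$-slack edges cost at most $A_k \Lambda$, where $k = \iocp(G)$.
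\end{lemma}

\begin{proof}
Let $\delta = 1/40$. A {\em sweep} in an induced subgraph $G'$ of $G$, its {\em host}, assigns to each $t \in [0,\delta]$ disjoint sets $U(t), D(t) \subseteq V(G')$ with the following properties.
\begin{enumerate}
\item[(a)] Both sets are non-decreasing in $t$.
\item[(b)] Every vertex of $G'$ with a neighbor in $U(t)$ lies in $D(t)$.
\item[(c)] Call an edge $e$ of $G'$ {\em exposed} at $t$ if it has an end in $D(t)$ and no end in $U(t)$. The set of $t$ at which $e$ is exposed has measure at most $2\ell(e)$.
\end{enumerate}
The sweep {\em covers} the vertices of $U(0) \cup D(0)$. We construct a sequence of $q \leq 2k+1$ sweeps. Each host will contain all vertices not covered by earlier sweeps, and the vertices covered by no sweep will induce a bipartite graph.

\smallskip\noindent{\em The first sweep.} Its host is $G$, and
$$U(t) = \{v : x_v > \tfrac12 + \delta - t\}, \qquad D(t) = \{v : x_v < \tfrac12 - \delta + t\}.$$
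These sets are disjoint and satisfy (a), and (b) follows from $\ell \geq 0$. An edge $uv$ with $x_u \leq x_v$ is exposed only if $x_u - \frac12 + \delta < t \leq \frac12 + \delta - x_v$. This interval has length $\ell(uv)$, which gives (c). Let $G_1$ be the graph induced by the uncovered vertices. In $G_1$ every vertex has $|x_v - \frac12| \leq \delta$, so every edge has length at most $2\delta$.

\smallskip\noindent{\em The other sweeps.} For $j = 1, 2, \ldots$, as long as $G_j$ is not bipartite, let $C_j$ be an odd cycle of $G_j$ of minimum $\ell$-length, and let $G_{j+1} = G_j - N[C_j]$. These cycles are pairwise anticomplete, so there are at most $k$ of them.

Fix $j$ and let $L \geq 1$ be the length of $C_j$. Partition the vertices of $C_j$ into at most two subpaths of length at most $L/2$, by taking a maximal initial path of length at most $L/2$ and the rest. For each such path $P$ we define a sweep with host $G_j$.

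Let $S$ consist of the first, third, fifth, \ldots\ vertices of $P$. The {\em price} of a walk $v_0 v_1 \ldots v_{2r}$ in $G_j$ with $v_0 \in S$ and $r \geq 0$ is $\sum_{i=1}^r \ell(v_{2i-1}v_{2i})$. We have $\ell(v_{2i-2}v_{2i-1}) = \ell(v_{2i-1}v_{2i}) + x_{v_{2i}} - x_{v_{2i-2}}$. So a walk of price $p$ has length
$$2p + x_{v_{2r}} - x_{v_0} \leq 2p + 2\delta.$$
Let $d(u)$ be the least price of such a walk ending in $u$, or $\infty$ if there is none. It is found by a shortest path computation. Put $U(t) = \{u : d(u) \leq 2\delta + t\}$, and let $D(t)$ be the set of vertices of $G_j$ with a neighbor in $U(t)$. Properties (a) and (b) hold by definition.

For disjointness, suppose that $u, u' \in U(t)$ are adjacent. Each is reached from $S$ by a walk with an even number of edges and length at most $8\delta$. The starting points of the two walks are joined by a subpath of $P$ with an even number of edges. Together with $uu'$ this gives an odd closed walk in $G_j$ of length at most $18\delta + L/2 < L$. It contains an odd cycle shorter than $C_j$, a contradiction.

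For (c), let $uv$ be an edge of $G_j$. If $u \in D(t)$ then $d(v) \leq 2\delta + t + \ell(uv)$. So the values of $t$ with $u \in D(t)$ and $v \notin U(t)$ lie in an interval of length $\ell(uv)$. The same holds with $u$ and $v$ exchanged.

Finally, the sweep covers $N[P] \cap V(G_j)$. Indeed, $S \subseteq U(0)$, and the neighbors of $S$ in $G_j$ lie in $D(0)$. Each vertex $v \in P \setminus S$ has a neighbor in $S$, so each neighbor $u$ of $v$ in $G_j$ has $d(u) \leq \ell(vu) \leq 2\delta$. Thus the sweeps for $C_j$ cover $V(G_j) \setminus V(G_{j+1})$, and the sequence has the promised properties.

\smallskip\noindent{\em Rounding.} Denote the sweeps by $(U_i, D_i)$ for $i = 1, \ldots, q$, and let $\beta = \lceil \log (q+1) \rceil/\delta$. Start with $J = \emptyset$ and $M_1 = V(G)$. At step $i$ the set $M_i$ of remaining vertices is contained in the host of sweep $i$. Let $\kappa_i(t)$ be the cost of the edges of $G[M_i]$ that are exposed at $t$. Let $\vol_i(t)$ be the sum of $c(e)\ell(e)$ over the edges of $G[M_i]$ with an end in $D_i(t)$. By (a) and (c),
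$$\int_0^t \kappa_i \leq 2\vol_i(t) \leq 2\Lambda.$$
We claim that some $t_i \in [0,\delta]$ satisfies
\begin{equation}\label{eq:grow}
\kappa_i(t_i) \leq 2\beta \left(\Lambda/q + \vol_i(t_i)\right).
\end{equation}
Suppose not. Then $\kappa_i$ is positive everywhere, so $\Lambda > 0$. The piecewise linear function $F(t) = 2\Lambda/q + \int_0^t \kappa_i$ satisfies $F' > \beta F$ outside finitely many points. Hence $F(\delta) > e^{\beta\delta} F(0) \geq 2\Lambda/q + 2\Lambda$, a contradiction. Both sides of~(\ref{eq:grow}) depend only on the pair $(U_i(t_i), D_i(t_i))$, which takes at most $n+1$ values. So $t_i$ can be found in polynomial time.

Add $U_i(t_i) \cap M_i$ to $J$, and put $M_{i+1} = M_i \setminus (U_i(t_i) \cup D_i(t_i))$. After step $q$ the graph $G[M_{q+1}]$ is bipartite, and we add one side of a bipartition to $J$. By (b), the set $J$ is independent.

A $J$-slack edge does not lie in $G[M_{q+1}]$. If $i$ is the last index for which it lies in $G[M_i]$, then it is exposed at $t_i$ in sweep $i$. So the $J$-slack edges cost at most $\sum_i \kappa_i(t_i)$. An edge counted in $\vol_i(t_i)$ does not lie in $G[M_{i+1}]$, so $\sum_i \vol_i(t_i) \leq \Lambda$. Summing~(\ref{eq:grow}) bounds the cost by $4\beta\Lambda \leq A_k \Lambda$.
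\end{proof}

\begin{lemma}\label{lem:packing}
Given a reduced graph $G$, one can find in polynomial time a packing and an independent set $J$ such that $|\cF| \leq n$, every $C \in \cF$ has $y_C \geq m/(2n)$, and $\gap(J) \leq A_k m$ for every $k \geq \iocp(G)$.
\end{lemma}

\begin{proof}
Consider the linear program that maximizes $\sum_v w(v)x_v$ over $x \in \mathbb{R}^{V(G)}$ subject to
$$x_u + x_v \leq 1 \mbox{ for every edge } uv, \qquad \sum_{v \in C} x_v \leq \frac{|C|-1}{2} \mbox{ for every odd cycle } C.$$
The constraints say exactly that $x$ satisfies the hypothesis of Lemma~\ref{lem:round}. So they can be separated by computing a shortest odd cycle. The program is feasible, as witnessed by $x = 0$. Since $G$ is reduced, the all-$\frac12$ vector attains $\lp(G)$. It lies in the interior of the unit cube, so by convexity it remains optimal when only the edge constraints are imposed. Hence our program is bounded.

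The rational dual solutions are exactly the packings, and a packing of value $m$ has dual objective
$$\sum_e a_e + \sum_C y_C\frac{|C|-1}{2} = \frac{w(V(G))}{2} - \frac m2.$$
Compute an optimal $x$, and an optimal packing with at most $n$ cycles. Let $m^*$ be its value and $c$ its costs. By~(\ref{eq:cost}) and duality,
$$\Lambda = \sum_{uv \in E(G)} c(uv)(1 - x_u - x_v) = \frac{w(V(G))}{2} - \sum_v w(v)x_v = \frac{m^*}{2}.$$
Remove each cycle $C$ with $y_C < m^*/(2n)$, and add $y_C/2$ to $a_e$ for each of its edges $e$. The result is a packing with the same costs, whose value satisfies $m^*/2 \leq m \leq m^*$. Lemma~\ref{lem:round} and Observation~\ref{obs:gap} give an independent set $J$ with $\gap(J) \leq A_k\Lambda \leq A_k m$.
\end{proof}

From here until the description of the algorithm, fix a reduced graph $G$ together with the packing and the set $J$ of Lemma~\ref{lem:packing}, and assume that $m > 0$.

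\begin{definition}\label{def:reach}
The {\em reach} of a set $S \subseteq V(G)$ is $\reach(S) = \hit(\Gamma(S \setminus J))$. The {\em total reach} of the packing is $Q = \sum_{C \in \cF} y_C \cdot \reach(C)$.
\end{definition}

If we learn that $S \setminus J$ is part of the solution, then we may delete its neighbors, and $\reach(S)$ is the weight of the cycles that this destroys. To show that $Q$ is large we use the weighted form of Tur\'an's theorem, whose short proof we recall.

\begin{lemma}[\cite{MS65}]\label{lem:turan}
Let $k \geq 1$ and let $\cF' \subseteq \cF$ have total weight $m'$. Let $\sim$ be a reflexive and symmetric relation on $\cF'$ such that no $k+1$ members are pairwise unrelated. Then the sum of $y_C y_{C'}$ over ordered pairs with $C \sim C'$ is at least $m'^2/k$.
\end{lemma}

\begin{proof}
In round $i$, choose a remaining member for which the total weight $m_i$ of the remaining members related to it is least, and remove all of these. The chosen members are pairwise unrelated, so there are at most $k$ rounds. Each member removed in round $i$ is related to members of total weight at least $m_i$. So the sum is at least $\sum_i m_i^2 \geq m'^2/k$.
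\end{proof}

\begin{observation}\label{obs:Q}
Let $k \geq 1$. If $\cF' \subseteq \cF$ has total weight $m'$ and contains no $k+1$ pairwise anticomplete cycles, then $Q \geq m'^2/(2k)$. In particular $Q > 0$.
\end{observation}

\begin{proof}
Let $C \sim C'$ if $C$ and $C'$ are not anticomplete. In that case there is an edge $uv$ with $u \in C$ and $v \in C'$; this also holds if the cycles intersect or coincide. At least one of $u$ and $v$ lies outside $J$. So $C'$ intersects $\Gamma(C \setminus J)$, or $C$ intersects $\Gamma(C' \setminus J)$. Hence $Q$ is at least half of the sum in Lemma~\ref{lem:turan}. For the last claim take $\cF' = \cF$ and $k = n$.
\end{proof}

We now cut the cycles into the pieces on which the algorithm branches.

\begin{definition}\label{def:blocks}
A {\em block family} is a multi-family $\cB$ of paths of $G$, called {\em blocks}, with rational weights $\gamma(B) > 0$, such that for every edge $e$ the blocks that use $e$ have total weight at most $c(e)$.
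\end{definition}

\begin{lemma}\label{lem:cut}
Let $\rho$ be one of the functions $\reach$ and $\hit$, and let $\theta > 0$ be rational. One can find in polynomial time a block family $\cB$ with the following properties.
\begin{enumerate}
\item[(i)] Every block $B$ has $\rho(B) \geq \theta$.
\item[(ii)] The family consists of at most $n$ subpaths of each $C \in \cF$, whose total weight is $\frac{y_C}{2}\lfloor \rho(C)/(2\theta) \rfloor$.
\item[(iii)] A block taken from $C$ has weight at least $y_C/2$, with equality if it has an edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Both choices of $\rho$ satisfy $\rho(\emptyset) = 0$ and $\rho(S \cup S') \leq \rho(S) + \rho(S')$. Consider $C \in \cF$ and let $K = \lfloor \rho(C)/(2\theta) \rfloor$. If $K = 0$, take no block from $C$. If $K > 0$ and some $v \in C$ has $\rho(\{v\}) \geq \theta$, take the single block $\{v\}$ with weight $Ky_C/2$.

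Otherwise go through the vertices of $C$ in order, and end the current path as soon as its $\rho$-value is at least $\theta$. This yields some number $r$ of disjoint paths with values in $[\theta, 2\theta)$, and a remainder of value less than $\theta$. Hence $\rho(C) < (2r+1)\theta$, which implies $r \geq K$. Take $K$ of these paths, each with weight $y_C/2$.

The blocks that use an edge $e$ have total weight at most $\frac12\sum_{C :\, e \in E(C)} y_C \leq c(e)$, so $\cB$ is a block family.
\end{proof}

The next lemma is the core of the proof. It compares an unknown optimum with a known solution by means of minimum cuts, as in iterative compression~\cite{RSV04}. Its uncrossing step is of the kind used for important separators~\cite{Marx06}.

\begin{lemma}\label{lem:levels}
Let $\cB$ be a block family. Let $R$ be a positive integer such that the blocks with at least one edge have total weight less than $2^R \gamma(B)$ for every $B \in \cB$. In time polynomial in $R$ and the input one can find $\cB^* \subseteq \cB$ with
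$$\gamma(\cB^*) \geq \gamma(\cB) - (4R+1) \cdot \gap(J)$$
such that the following holds for every maximum weight independent set $I$ of $G$. If no block of $\cB$ is contained in $I \triangle J$, then every block of $\cB^*$ is disjoint from $I \triangle J$.
\end{lemma}

\begin{proof}
Write $V = V(G)$. Let $b(v)$ be the cost of the $J$-slack edges at $v$. Then $b$ vanishes on $J$, and $b(V) = 2\gap(J)$ by Observation~\ref{obs:gap}. We construct {\em levels} $\cL_0 \supseteq \cL_1 \supseteq \ldots \supseteq \cL_R$ and return $\cB^* = \cL_R$. Level $\cL_0$ consists of the blocks that use no $J$-slack edge. By Definition~\ref{def:blocks}, $\gamma(\cL_0) \geq \gamma(\cB) - \gap(J)$.

\smallskip\noindent{\em From one level to the next.} Given $\cL_i$, build a network whose nodes are a source $s$, a sink $t$, the vertices of $G$, and a node $z_B$ for each $B \in \cL_i$. Its arcs are the following.
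\begin{itemize}
\item For each $v \in V$, an arc $s \to v$ of capacity $b(v)$.
\item For each edge $uv$ with $u \in J$, an arc $u \to v$ of capacity $c(uv)$ and an arc $v \to u$ of infinite capacity. We call these the {\em graph arcs}.
\item For each $B \in \cL_i$, arcs $v \to z_B$ of infinite capacity for all $v \in B$, and an arc $z_B \to t$ of capacity $\gamma(B)/2$.
\end{itemize}
Among all maximum flows, compute one, $\varphi$, that minimizes the total flow on graph arcs. Let $\cL_{i+1}$ consist of the blocks $B \in \cL_i$ whose arc $z_B \to t$ is not saturated. The value of $\varphi$ is at most $b(V)$, so $\gamma(\cL_i \setminus \cL_{i+1}) \leq 2b(V) = 4\gap(J)$. This proves the bound on $\gamma(\cB^*)$.

The choice of $\varphi$ guarantees that
\begin{equation}\label{eq:noflow}
\mbox{no graph arc leaving a vertex of a block of $\cL_{i+1}$ carries flow.}
\end{equation}
To see this, decompose $\varphi$ into $s$--$t$ paths and cycles. A cycle would consist of graph arcs and could be removed, so there are none. Suppose that a path leaves a vertex $v$ of a block $B \in \cL_{i+1}$ by a graph arc. Then a small part of its flow can instead be sent along $v \to z_B \to t$. This keeps the value and lowers the flow on graph arcs, a contradiction.

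\smallskip\noindent{\em Cuts of the network.} Call $Y \subseteq V$ {\em closed} if $N(v) \cap J \subseteq Y$ for every $v \in Y \setminus J$. Unions and intersections of closed sets are closed. Define
$$f(Y) = w(Y \cap J) - w(Y \setminus J),$$
so that $w(J \triangle Y) = w(J) - f(Y)$. Let $\partial Y$ be the set of edges $uv$ with $u \in Y \cap J$ and $v \notin Y$. Suppose that $Y$ is closed, and expand $f(Y)$ using~(\ref{eq:cost}). An edge at a vertex of $Y \setminus J$ is either $J$-slack, or has its other end in $Y \cap J$ and cancels. Hence $f(Y) = c(\partial Y) - b(Y)$.

Let $\cL_i[Y]$ be the family of blocks of $\cL_i$ that intersect $Y$, and let $\widehat{Y} = \{s\} \cup Y \cup \{z_B : B \in \cL_i[Y]\}$. If $Y$ is closed then no arc of infinite capacity leaves $\widehat Y$, and the capacity of this cut is
\begin{equation}\label{eq:cut}
\capa(\widehat Y) = b(V \setminus Y) + c(\partial Y) + \tfrac12\gamma(\cL_i[Y]) = b(V) + f(Y) + \tfrac12\gamma(\cL_i[Y]).
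\end{equation}
Let $T$ be the set of vertices of $G$ that are reachable from $s$ in the residual network of $\varphi$. The arcs of infinite capacity make $T$ closed. Since $t$ is not reachable, a node $z_B$ is reachable exactly when $B$ intersects $T$. So $\widehat T$ is the set of all reachable nodes, and $\capa(\widehat T)$ is the value of $\varphi$. All arcs leaving $\widehat T$ are saturated, so every block of $\cL_{i+1}$ is disjoint from $T$.

\smallskip\noindent{\em The disagreement halves.} Let $I$ be a maximum weight independent set such that $X = I \triangle J$ contains no block. We show that
\begin{equation}\label{eq:halve}
\gamma(\cL_{i+1}[X]) \leq \tfrac12\gamma(\cL_i[X]).
\end{equation}
A vertex of $X \setminus J$ lies in $I$, so its neighbors in $J$ lie in $J \setminus I \subseteq X$. Thus $X$ is closed, and so is $X \cap T$. The set $J \triangle (X \cap T)$ is independent, because the vertices added to $J$ belong to $I$ and all their neighbors in $J$ are removed. Its weight is at most $w(I)$, which means that $f(X) \leq f(X \cap T)$. Since $f$ is additive,
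$$f(X \cup T) = f(T) + f(X) - f(X \cap T) \leq f(T).$$
By~(\ref{eq:cut}) it follows that
\begin{equation}\label{eq:residual}
\capa(\widehat{X \cup T}) - \capa(\widehat T) \leq \tfrac12\gamma(\cL_i[X]).
\end{equation}
The left side is the capacity of a cut minus the value of $\varphi$. So it is at least the total capacity of the arcs that leave $\widehat{X \cup T}$ and carry no flow.

Now let $B \in \cL_{i+1}[X]$. The path $B$ intersects $X$, is not contained in $X$, and avoids $T$. So it has an edge $uv$ with $u \in X$ and $v \notin X \cup T$. This edge is not $J$-slack. If $v$ were in $J$ then $u \in X \setminus J$, which would contradict that $X$ is closed. So $u \in J$. The arc $u \to v$ leaves $\widehat{X \cup T}$, has capacity $c(uv)$, and carries no flow by~(\ref{eq:noflow}). Charge $\gamma(B)$ to this arc. By Definition~\ref{def:blocks}, no arc is charged more than its capacity. Hence the left side of~(\ref{eq:residual}) is at least $\gamma(\cL_{i+1}[X])$, which proves~(\ref{eq:halve}).

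A block that intersects $X$ is not contained in $X$, so it has an edge. By~(\ref{eq:halve}) and the choice of $R$, the number $\gamma(\cL_R[X]) \leq 2^{-R}\gamma(\cL_0[X])$ is smaller than the weight of every block. So $\cL_R[X]$ is empty.
\end{proof}

We can now list the branches of the algorithm. Let $R = \lceil \log (4n^2) \rceil$, and define the {\em branch threshold}
$$\theta = \frac{Q}{8(4R+2) \cdot \gap(J)}.$$
By Observations~\ref{obs:gap} and~\ref{obs:Q} it is well defined and positive.

\begin{lemma}\label{lem:branch}
One can find in polynomial time a family $\cZ$ of at most $n^2+1$ vertex sets such that $\hit(Z) \geq \theta$ for every $Z \in \cZ$, and every maximum weight independent set of $G$ is disjoint from some $Z \in \cZ$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cut} with $\rho = \reach$ to obtain a family $\cB$ of at most $n^2$ blocks. Every block has weight at least $m/(4n)$, and the blocks with an edge have total weight at most $nm/2$. So Lemma~\ref{lem:levels} applies with our value of $R$, and gives $\cB^*$. Let $\cZ$ consist of the sets
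$$Z_B = \Gamma(B \setminus J) \mbox{ for } B \in \cB, \qquad \mbox{and} \qquad Z^* = \bigcup_{B \in \cB^*} (B \setminus J).$$

Let $I$ be a maximum weight independent set. If a block $B$ is contained in $I \triangle J$, then $B \setminus J \subseteq I$, so $I$ is disjoint from $Z_B$. Otherwise $Z^*$ is disjoint from $I \triangle J$ by Lemma~\ref{lem:levels}. It is also disjoint from $J$, and therefore from $I$.

We have $\hit(Z_B) = \reach(B) \geq \theta$, so it remains to bound $\hit(Z^*)$. Lemma~\ref{lem:cut}(ii) gives $\gamma(\cB) \geq Q/(4\theta) - m/2$. Since $m/2 \leq \gap(J)$,
$$\gamma(\cB^*) \geq \frac{Q}{4\theta} - (4R+2) \cdot \gap(J) = \frac{Q}{8\theta}.$$
Every block has positive reach, so it has a vertex outside $J$. Thus $Z^*$ intersects each cycle that has a block in $\cB^*$. As $\reach(C) \leq m$, the blocks taken from a cycle $C$ weigh at most $y_C m/(4\theta)$. Hence $\gamma(\cB^*) \leq \hit(Z^*) \cdot m/(4\theta)$, and
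$$\hit(Z^*) \geq \frac{Q}{2m} \geq \frac{Q}{4\gap(J)} \geq \theta. \qedhere$$
\end{proof}

The algorithm ALG$_1$ decides whether $G$ has an independent set of weight at least a given integer $\tau$. It rejects if the relaxation is too small, and passes to a reduced graph if necessary. It accepts if the rounded solution is heavy enough, and otherwise it branches.

\medskip
\noindent \textbf{ALG$_1$}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $G$, $w$, an integer $\tau$.
\STATE \textbf{Output:} whether $\mwis(G) \geq \tau$.
\IF{$\lp(G) < \tau$}
\RETURN false
\ELSIF{$G$ is not reduced}
\RETURN $\mbox{ALG}_1(G[V_{1/2}], w, \tau - w(V_1))$, with $V_1$ and $V_{1/2}$ from Lemma~\ref{lem:nt}
\ENDIF
\STATE \textbf{obtain} a packing and an independent set $J$ from Lemma~\ref{lem:packing}
\IF{$w(J) \geq \tau$}
\RETURN true
\ENDIF
\STATE \textbf{obtain} $\cZ$ from Lemma~\ref{lem:branch}
\RETURN $\bigvee_{Z \in \cZ} \mbox{ALG}_1(G - Z, w, \tau)$
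\end{algorithmic}
\medskip

A call that reaches line 10 is a {\em branching call}. The {\em measure} of a call is
$$\mu(G,\tau) = \lp(G) - \tau + 1.$$
By Lemma~\ref{lem:nt}, the recursive call on line 6 has the same measure as its parent.

\begin{observation}\label{obs:measure}
In a branching call we have $1 \leq \mu(G,\tau) \leq \gap(J)$ and $m > 0$. Moreover, every $Z \subseteq V(G)$ satisfies $\mu(G - Z, \tau) \leq \mu(G,\tau) - \hit(Z)/2$.
\end{observation}

\begin{proof}
In such a call $w(J) + 1 \leq \tau \leq \lp(G) = w(V(G))/2$, which gives the first claim. Lemma~\ref{lem:packing} then gives $m > 0$. The last claim is Observation~\ref{obs:drop}.
\end{proof}

In particular, the assumptions of Lemma~\ref{lem:branch} hold on line 10.

\begin{lemma}\label{lem:correct}
On every input, ALG$_1$ terminates and returns the correct answer.
\end{lemma}

\begin{proof}
On line 6 we have $V_{1/2} \neq V(G)$, because $G$ is not reduced. Every $Z \in \cZ$ is non-empty, because $\hit(Z) \geq \theta > 0$. So every recursive call has fewer vertices, and we may use induction. Lines 4 and 9 are clearly correct, and line 6 is correct by Lemma~\ref{lem:nt}. Line 11 is correct because Lemma~\ref{lem:branch} gives $\mwis(G) = \max_{Z \in \cZ} \mwis(G-Z)$.
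\end{proof}

We turn to the running time. From now on $n$ and $W$ refer to the initial call, and we assume that $n \geq 2$.

\begin{lemma}\label{lem:progress}
Suppose that the initial graph has $\iocp \leq k$, where $k \geq 2$. Then there is $D = O(k \log^2 k \cdot \log n)$ such that every child of a branching call of measure $\mu$ has measure at most $(1 - 1/D)\mu$.
\end{lemma}

\begin{proof}
The graph of each call is an induced subgraph of the initial graph, so it has $\iocp \leq k$. Observation~\ref{obs:Q} gives $Q \geq m^2/(2k)$, and Lemma~\ref{lem:packing} gives $m \geq \gap(J)/A_k$. Hence
$$\frac{\theta}{2} = \frac{Q}{16(4R+2) \cdot \gap(J)} \geq \frac{\gap(J)}{32 k A_k^2 (4R+2)}.$$
Since $R = O(\log n)$, the claim follows from Lemma~\ref{lem:branch} and Observation~\ref{obs:measure}.
\end{proof}

\begin{observation}\label{obs:depth}
Suppose that $\tau \geq 1$ in the initial call, and that passing from a branching call to a child always multiplies the measure by at most $1 - 1/D$, where $D \geq 1$. Then each root-to-leaf path of the recursion tree has at most $1 + D\ln(nW)$ branching calls, and $O(D \log (nW))$ calls in all.
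\end{observation}

\begin{proof}
The initial measure is at most $nW$. So the $j$-th branching call on a path has measure at most $nW(1 - 1/D)^{j-1}$, and this measure is at least $1$. Line 6 produces a reduced graph, so it is not executed in two consecutive calls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Find $\mwis(G)$ by binary search over $\tau \in \{1, \ldots, nW\}$, using ALG$_1$. This is correct by Lemma~\ref{lem:correct}. To obtain an optimal set, take the set $J$ at an accepting leaf and add the sets $V_1$ found on the path to that leaf. Each call does polynomial work and has at most $n^2+1$ children. By Lemma~\ref{lem:progress} and Observation~\ref{obs:depth}, the recursion tree has depth $O(k \log^2 k \cdot \log n \cdot \log (nW))$. The bound on the running time follows.
\end{proof}

For large weights we obtain an approximation scheme whose running time is quasi-polynomial in both $n$ and $1/\epsilon$.

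\begin{corollary}\label{cor:approx}
Let $k \geq 2$ and $0 < \epsilon < 1$. Given a graph $G$ with $\iocp(G) \leq k$ and arbitrary weights, one can find an independent set of weight at least $(1-\epsilon)\mwis(G)$ in time $(n/\epsilon)^{O(k \log^2 k \log^2 n)}$ plus a polynomial in the input length.
\end{corollary}

\begin{proof}
Let $W$ be the largest weight. Replace each $w(v)$ by $\lfloor w(v) n/(\epsilon W) \rfloor$, delete the vertices whose new weight is zero, and apply Theorem~\ref{thm:main}. Measured in the original units, the rounding takes at most $\epsilon W \leq \epsilon \cdot \mwis(G)$ from any vertex set.
\end{proof}

\section{Forbidding a Graph Together with Odd Cycles}\label{sec:oracle}
We now prove Theorem~\ref{thm:oracle}. Let $h = |V(H)| \geq 1$. We may assume that $k \geq 1$, since an $(H,0)$-bounded graph is also $(H,1)$-bounded. If $G$ is $(H,k)$-bounded and $X$ induces a copy of $H$, then $\iocp(G - N[X]) \leq k$. The graph $G$ itself may have large $\iocp$, so in Lemma~\ref{lem:packing} we can only count on $\gap(J) \leq A_n m$.

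The algorithm ALG$_2$ adds to ALG$_1$ a rule that branches on single vertices, in the manner of~\cite{GL20}. Given the packing, call a vertex $v$ {\em branchable} if $\hit(N(v)) \geq m/(2h)$.

\medskip
\noindent \textbf{ALG$_2$}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $H$, $G$, $w$, an integer $\tau$.
\STATE \textbf{Output:} whether $\mwis(G) \geq \tau$.
\STATE execute lines 3--9 of ALG$_1$, with the recursive call made to ALG$_2$
\STATE $Y \gets$ the set of branchable vertices
\IF{$G - Y$ is $H$-free}
\RETURN $\big(w(O_H(G - Y)) \geq \tau\big) \vee \bigvee_{v \in Y} \mbox{ALG}_2(H, G - N(v), w, \tau)$
\ENDIF
\STATE \textbf{obtain} $\cZ$ from Lemma~\ref{lem:branch}
\RETURN $\bigvee_{Z \in \cZ} \mbox{ALG}_2(H, G - Z, w, \tau)$
\end{algorithmic}
\medskip

The branching calls are now those that reach line 4. Observations~\ref{obs:measure} and~\ref{obs:depth} hold with the same proofs.

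\begin{lemma}\label{lem:correct2}
On every input, ALG$_2$ terminates and returns the correct answer.
\end{lemma}

\begin{proof}
Compared with Lemma~\ref{lem:correct}, only line 6 is new. Since $m > 0$, a branchable vertex has a neighbor, so the recursive calls have fewer vertices. An optimal solution either avoids $Y$, or contains some $v \in Y$ and then avoids $N(v)$. The oracle handles the first case, and the recursive calls handle the second.
\end{proof}

\begin{lemma}\label{lem:progress2}
Suppose that the initial graph is $(H,k)$-bounded. Then there is $D = O((h+k)\log^3 n)$ such that every child of a branching call of measure $\mu$ has measure at most $(1 - 1/D)\mu$.
\end{lemma}

\begin{proof}
The property of being $(H,k)$-bounded passes to induced subgraphs. By Observation~\ref{obs:measure}, on line 6 the measure drops by at least $m/(4h) \geq \mu/(4hA_n)$.

If the call reaches line 7, then some set $X$ without branchable vertices induces a copy of $H$. A cycle through a vertex $v$ contains a neighbor of $v$, so
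$$\hit(N[X]) \leq \sum_{v \in X} \hit(N(v)) < m/2.$$
Hence the cycles of $\cF$ in $G - N[X]$ have total weight more than $m/2$. No $k+1$ of them are pairwise anticomplete, so $Q \geq m^2/(8k)$ by Observation~\ref{obs:Q}. On line 8 the measure therefore drops by at least
$$\frac{\theta}{2} \geq \frac{\gap(J)}{128 k A_n^2 (4R+2)} \geq \frac{\mu}{128 k A_n^2 (4R+2)}.$$
Both $A_n$ and $R$ are $O(\log n)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Use binary search over $\tau$ and recover an optimal set as before; an accepting call now supplies either $J$ or the answer of the oracle. Each call has at most $n^2+1$ children and uses the oracle at most once. It does polynomial work, apart from the test on line 5, which takes time $n^{O(h)}$. Lemmas~\ref{lem:correct2} and~\ref{lem:progress2} and Observation~\ref{obs:depth} complete the proof.
\end{proof}

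Gartland et al.~\cite{GLMPPR24} proved that a maximum weight independent set of an $H$-free graph can be found in quasi-polynomial time whenever every component of $H$ is a path or a subdivided claw. For every other $H$, Alekseev~\cite{Alekseev82} showed that {\sc Independent Set} is {\sf NP}-complete on $H$-free graphs. Since $H$-free graphs are $(H,k)$-bounded, we obtain the following.

\begin{corollary}\label{cor:dichotomy}
Fix a graph $H$ and an integer $k \geq 0$. If every component of $H$ is a path or a subdivided claw, then {\sc Independent Set} on $(H,k)$-bounded graphs is solvable in quasi-polynomial time. Otherwise it is {\sf NP}-complete.
\end{corollary}

\section{Vertex-Disjoint Odd Cycles}\label{sec:ocp}
Finally we prove Theorem~\ref{thm:ocp}. When $\ocp(G)$ is small, many pairs of packed cycles share a vertex. Learning how the solution meets a block is then useful whatever the answer is, so a random block will do and no levels are needed.

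The algorithm ALG$_3$ executes lines 3--9 of ALG$_1$, with the recursive call made to ALG$_3$. In a branching call it proceeds as follows.
\begin{enumerate}
\item Let $Q' = \sum_{C \in \cF} y_C \cdot \hit(C)$ and $\theta' = Q'/(12\gap(J))$. Obtain $\cB$ from Lemma~\ref{lem:cut} with $\rho = \hit$ and threshold $\theta'$.
\item Choose a block $B$ with probability proportional to $\gamma(B)$, up to an error of $1/10$ in total variation distance. This takes polynomially many random bits.
\item Choose uniformly one of the two color classes $S$ of the path $B$. If $B$ is a single vertex, then one class is empty.
\item Return $\mbox{ALG}_3(G - Z, w, \tau)$, where $Z = (B \setminus S) \cup \Gamma(S)$.
\end{enumerate}

\begin{lemma}\label{lem:random}
Consider a branching call of ALG$_3$ of measure $\mu$ on a graph $G$ with $\ocp(G) \leq k$. Then $\cB$ is non-empty, and the child always has measure at most $(1 - 1/(24kA_k^2))\mu$. With probability at least $1/5$ we have $\mwis(G - Z) = \mwis(G)$.
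\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:turan} to the relation of sharing a vertex. It gives $Q' \geq m^2/k$. Since $\iocp(G) \leq \ocp(G) \leq k$, we also have $m \geq \gap(J)/A_k$. A cycle that intersects $B$ contains either a vertex of $B \setminus S$ or a neighbor of a vertex of $S$. Hence
$$\hit(Z) \geq \hit(B) \geq \theta' \geq \frac{\gap(J)}{12kA_k^2},$$
and Observation~\ref{obs:measure} gives the bound on the measure.

By Lemma~\ref{lem:cut}(ii) and Observation~\ref{obs:gap},
$$\gamma(\cB) \geq \frac{Q'}{4\theta'} - \frac m2 \geq 2\gap(J) > 0.$$
Let $I$ be a maximum weight independent set. By Definition~\ref{def:blocks} and Observation~\ref{obs:gap}, the blocks that use an $I$-slack edge have total weight at most $\gap(I) \leq \gap(J)$. So with probability at least $1/2 - 1/10$, the chosen block uses no such edge. Then $I$ contains exactly one end of each edge of $B$, so $I \cap B$ is a color class of $B$. With probability $1/2$ this class is $S$, and in that case $I$ is disjoint from $Z$.
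\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ocp}]
A run of ALG$_3$ is a single sequence of calls, and when it accepts it yields an independent set of weight at least $\tau$. By Lemma~\ref{lem:random} and Observation~\ref{obs:depth}, a run with $\tau \geq 1$ has at most $p = 1 + 24kA_k^2\ln(nW)$ branching calls. If $\mwis(G) \geq \tau$ and every branching call preserves $\mwis$, then line 4 of ALG$_1$ is never executed, so the run accepts. This happens with probability at least $5^{-p} = (nW)^{-O(k\log^2 k)}$.

Perform $5^{\lceil p \rceil}$ independent runs for each $\tau \in \{1, \ldots, nW\}$, and return the heaviest independent set found. The runs with $\tau = \mwis(G)$ all fail with probability at most $1/e$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We showed that {\sc Independent Set} is solvable in quasi-polynomial time on graphs with a bounded, or even polylogarithmic, number of pairwise anticomplete odd cycles. The algorithm uses no geometric or topological structure. It needs only that many pairs of cycles in a fractional packing touch.

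Two questions remain open. The first is whether the problem is solvable in polynomial time for every fixed value of $\iocp$. Theorem~\ref{thm:ocp} suggests looking for a way to halve the measure with a constant number of guessed bits. Our proof of Theorem~\ref{thm:main} spends $O(\log^2 n)$ bits per halving, because naming a block takes $O(\log n)$ bits and each branch removes only an $\Omega(1/\log n)$ fraction of the measure.

The second question concerns weights written in binary. Our measure is numerical, so the exponent in Theorem~\ref{thm:main} grows with $\log W$, and for exponentially large weights we only obtain the approximation of Corollary~\ref{cor:approx}. It would be interesting to find a measure that depends on the graph alone, or to show that such weights make the problem {\sf NP}-hard.

\end{document}
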